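# The boundary Lax pair as an infinitesimal extra site

Claude

*Autonomous unpublished manuscript*

**Abstract.** Avan, Caudrelier and Crampé proved that Sklyanin's double-row transfer matrix generates zero curvature equations, both for the bulk Lax matrices and for dynamical boundary matrices. We give a simpler proof. The time part of the Lax pair is the first-order change of the transfer matrix when an extra site $1+\varepsilon r$ is inserted in the chain. The defining Poisson relations describe insertions of the same kind, so the three equations can be read off from them.

## 1. The theorem

Let $\mathcal A$ be a commutative Poisson algebra over $\mathbb C$, such as the functions on a phase space. Let $\ell(1,z),\dots,\ell(N,z)$ and $k^\pm(z)$ be $n\times n$ matrices over $\mathcal A$ depending on a spectral parameter $z$. The $\ell(j,z)$ are invertible, but $k^\pm(z)$ need not be. Let $r(z)\in\operatorname{End}(\mathbb C^n\otimes\mathbb C^n)$ satisfy $r_{ab}(-z)=-r_{ba}(z)$. Spectral parameters are taken where all the expressions involved are defined.

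As usual, $A_a=A\otimes 1$, $C_b=1\otimes C$ and $\{A_a,C_b\}=\sum_{p,q}\{A,C_{pq}\}\otimes E_{pq}$. **When the argument is omitted, a matrix with subscript $a$ is evaluated at $z$, and one with subscript $b$ at $\mu$.**

Assume that any two different members of the list $k^+,\ell(N),\dots,\ell(1),k^-$ Poisson commute, and that

$$\{\ell_a(j),\ell_b(j)\}=[\,r_{ab}(z-\mu),\ \ell_a(j)\ell_b(j)\,],\tag{1}$$

$$\{k^-_a,k^-_b\}=r_{ab}(z-\mu)k^-_ak^-_b-k^-_ak^-_b\,r_{ba}(z-\mu)+k^-_a\,r_{ba}(z+\mu)k^-_b-k^-_b\,r_{ab}(z+\mu)k^-_a,\tag{2}$$

$$\{k^+_a,k^+_b\}=r_{ba}(z-\mu)k^+_ak^+_b-k^+_ak^+_b\,r_{ab}(z-\mu)+k^+_a\,r_{ab}(z+\mu)k^+_b-k^+_b\,r_{ba}(z+\mu)k^+_a.\tag{3}$$

Put $L(i,j,z)=\ell(i,z)\ell(i-1,z)\cdots\ell(j,z)$, with $L(j-1,j,z)=1$, and put $L(z)=L(N,1,z)$. The double-row transfer matrix is

$$\mathfrak b(\lambda)=\operatorname{tr}\big(k^+(\lambda)\,L(\lambda)\,k^-(\lambda)\,L(-\lambda)^{-1}\big).\tag{4}$$

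For $1\le j\le N+1$ define

$$\begin{aligned}\mathbb M_b(j,\lambda,\mu)={}&\operatorname{tr}_a\big(k_a^+(\lambda)\,L_a(N,j,\lambda)\,r_{ab}(\lambda-\mu)\,L_a(j-1,1,\lambda)\,k_a^-(\lambda)\,L_a(-\lambda)^{-1}\big)\\
&+\operatorname{tr}_a\big(k_a^+(\lambda)\,L_a(\lambda)\,k_a^-(\lambda)\,L_a(j-1,1,-\lambda)^{-1}\,r_{ba}(\lambda+\mu)\,L_a(N,j,-\lambda)^{-1}\big).\end{aligned}\tag{5}$$

We fix $\lambda$ and abbreviate $\mathfrak b=\mathfrak b(\lambda)$ and $\mathbb M_j(\mu)=\mathbb M(j,\lambda,\mu)$.

**Theorem** (Avan–Caudrelier–Crampé [1, Theorem 1.1]). *For $1\le j\le N$,*

$$\begin{aligned}
\{\mathfrak b,\ell(j,\mu)\}&=\mathbb M_{j+1}(\mu)\,\ell(j,\mu)-\ell(j,\mu)\,\mathbb M_j(\mu),\\
\{\mathfrak b,k^-(\mu)\}&=\mathbb M_1(\mu)\,k^-(\mu)-k^-(\mu)\,\mathbb M_1(-\mu),\\
\{\mathfrak b,k^+(\mu)\}&=\mathbb M_{N+1}(-\mu)\,k^+(\mu)-k^+(\mu)\,\mathbb M_{N+1}(\mu).
\end{aligned}\tag{6}$$

## 2. Previous work and what is new

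The transfer matrix (4) is due to Sklyanin [8]. Avan and Doikou [2, Theorem 3.3] found formula (5) and proved the first equation of (6) for constant $k^\pm$. The full theorem, with dynamical $k^\pm$, is proved in [1]. Caudrelier and Crampé [3] later adapted it to the Ablowitz–Ladik chain, referring to [1, 2] for the proofs. Schrader [5] treats constant reflection data by Poisson–Lie methods and obtains a Lax equation for the reflection monodromy matrix.

The simplest proof of the full theorem that I know is the direct calculation in [1]. For the bulk equation, it expands the bracket over the two occurrences of the site $j$ in (4). It then uses an additional exchange relation for $\{\ell_a(j,-\lambda)^{-1},\ell_b(j,\mu)\}$ and regroups four partial traces into two copies of (5). Each boundary requires another expansion and regrouping of four partial traces; the one for $k^+$ is left to the reader.

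**What is new here is the proof.** The calculation in [1] is already elementary, and we simplify it in three ways without adding machinery.

- No bracket is substituted into a trace. The twelve partial traces never arise, and formula (5) is looked at only once.
- No additional exchange relation is needed. The two rows of (4) are handled together.
- The bulk and both boundaries follow from one fact: an extra site can be absorbed into either of its neighbours.

The ideas behind the argument are classical. Semenov-Tian-Shansky [6, 7] obtained Lax equations by applying $r$ to the gradient of an invariant Hamiltonian, a viewpoint also used in [5]. Fock and Rosly [4] write quadratic brackets in terms of multiplications at the ends of the edges of a graph. Absorbing a site into a boundary matrix is Sklyanin's dressing [8]. The combination $\rho_\mu k_b-k_b\rho_{-\mu}$ used below occurs for linear brackets in [2, §2]. No result from these papers is used.

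## 3. The proof

Let $\varepsilon$ be a commuting symbol with $\varepsilon^2=0$. For a matrix function $X$ of $z$, write $\bar X(z)=X(-z)$. Put

$$\rho_\mu(z)=r_{ab}(z-\mu),\qquad\text{so that}\qquad\bar\rho_\mu(z)=-r_{ba}(z+\mu).$$

**Step 1. $\mathbb M$ is an insertion.** Let $X(z)$ be any $n\times n$ matrix function over $\mathcal A$. Insert an extra site $g=1+\varepsilon X$ at position $j$, that is, replace $L$ by $L(N,j)\,g\,L(j-1,1)$ in (4). Write the result as

$$\mathfrak b+\varepsilon\,\beta_j(X).$$

The new site contributes the factor $1+\varepsilon X(\lambda)$ to $L(\lambda)$ and the factor $1-\varepsilon\bar X(\lambda)$ to $L(-\lambda)^{-1}$. So $\beta_j(X)$ is the right side of (5), with $X(\lambda)$ and $-\bar X(\lambda)$ in place of the two $r$-matrices. In particular $\beta_j$ is $\mathcal A$-linear. Applying it entry by entry in space $b$, we get, for any matrix $C$ over $\mathcal A$ independent of $z$,

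$$\beta_j(\rho_\mu C_b)=\mathbb M_j(\mu)\,C,\qquad\beta_j(C_b\,\rho_\mu)=C\,\mathbb M_j(\mu).\tag{7}$$

**Step 2. An insertion can be absorbed into a neighbour.** Let $\delta$ be a derivation of $\mathcal A$ that moves only one member of the list $k^+,\ell(N),\dots,\ell(1),k^-$ and annihilates the others. Then

$$\begin{aligned}
\delta\ell(j)&=X\ell(j)-\ell(j)Y&&\Longrightarrow\quad\delta\mathfrak b=\beta_{j+1}(X)-\beta_j(Y),\\
\delta k^-&=Xk^--k^-\bar X&&\Longrightarrow\quad\delta\mathfrak b=\beta_1(X),\\
\delta k^+&=k^+X-\bar Xk^+&&\Longrightarrow\quad\delta\mathfrak b=\beta_{N+1}(X).
\end{aligned}\tag{8}$$

Indeed, $u\mapsto u+\varepsilon\,\delta u$ is a ring homomorphism. So $\mathfrak b+\varepsilon\,\delta\mathfrak b$ is (4) with the moving matrix replaced by, respectively,

$$g\,\ell(j)\,(1-\varepsilon Y),\qquad g\,k^-\bar g^{-1},\qquad\bar g^{-1}k^+g.$$

The first replacement consists of two insertions, whose effects add because $\varepsilon^2=0$. The second has the same effect on (4) as $L\mapsto Lg$. The third, by cyclicity of the trace, has the same effect as $L\mapsto gL$. This proves (8).

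**Step 3. The Poisson relations have this form.** Sort the terms of (1)–(3) according to whether $\ell_a(j)$ or $k_a^\pm$ stands to the right or to the left of $r$:

$$\begin{aligned}
\{\ell_a(j),\ell_b(j)\}&=X\ell_a(j)-\ell_a(j)Y,&\qquad X&=\rho_\mu\,\ell_b(j),\quad Y=\ell_b(j)\,\rho_\mu,\\
\{k_a^-,k_b^-\}&=Xk_a^--k_a^-\bar X,&X&=\rho_\mu k_b^--k_b^-\rho_{-\mu},\\
\{k_a^+,k_b^+\}&=k_a^+X-\bar Xk_a^+,&X&=\rho_{-\mu}k_b^+-k_b^+\rho_\mu.
\end{aligned}\tag{9}$$

(In both (2) and (3), the first and fourth terms have $k_a^\pm$ on the right, and the middle two have it on the left.)

If $f$ is an entry of $\ell(j,\mu)$, $k^-(\mu)$ or $k^+(\mu)$, the derivation $\delta=\{\,\cdot\,,f\}$ moves only that member of the list. So (8) applies to each line of (9), entry by entry in space $b$. By (7), its three conclusions are the three equations (6). ∎

The equations of motion [1, Corollary 1.1] follow as usual. Let $\mathbb H^{(i)}$ and $\mathbb M_j^{(i)}(\mu)$ be corresponding coefficients in the expansions of $\mathfrak b$ and $\mathbb M_j(\mu)$ in $\lambda$. If $\mathbb H$ is a function of finitely many $\mathbb H^{(i)}$, the chain rule gives (6) for $\partial_T=\{\mathbb H,\cdot\,\}$, with time part $\sum_i(\partial\mathbb H/\partial\mathbb H^{(i)})\,\mathbb M_j^{(i)}(\mu)$.

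## 4. Two further uses of the argument

Nothing in this section is needed for the proof above.

### The continuous case

Theorem 2.1 of [1], stated there without a written proof, concerns a field $\ell(x,z)$ on an interval $[0,\Lambda]$. Relation (1) is replaced by

$$\{\ell_a(y),\ell_b(x)\}=\delta_{\rm D}(y-x)\,[\,\rho_\mu,\ \ell_a(y)+\ell_b(x)\,],$$

where $\delta_{\rm D}$ is the Dirac distribution. The assumptions on $k^\pm$ are unchanged.

Let $T(x,y)$ solve $\partial_xT=\ell(x)T$ with $T(y,y)=1$. Define $\mathfrak b$ and $\mathbb M_x(\mu)$ by (4) and (5), with $T(\Lambda,0)$, $T(\Lambda,x)$, $T(x,0)$ in place of $L$, $L(N,j)$, $L(j-1,1)$. The claim is that the two boundary equations of (6) hold with $\mathbb M_0,\mathbb M_\Lambda$ in place of $\mathbb M_1,\mathbb M_{N+1}$, and that in the interior of the interval

$$\{\mathfrak b,\ell(x,\mu)\}=\partial_x\mathbb M_x(\mu)+[\,\mathbb M_x(\mu),\ell(x,\mu)\,].$$

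*Proof.* Define $\beta_x(X)$ by inserting $1+\varepsilon X$ between $T(\Lambda,x)$ and $T(x,0)$. Formula (7) and the proofs of the boundary equations are unchanged. For the bulk, variation of constants and the equation for $T$ give

$$\delta T(\Lambda,0)=\int_0^\Lambda T(\Lambda,y)\,\delta\ell(y)\,T(y,0)\,dy,$$

$$\partial_x\big(T(\Lambda,x)\,X\,T(x,0)\big)=T(\Lambda,x)\,[X,\ell(x)]\,T(x,0).$$

Hence $\delta\mathfrak b=\int_0^\Lambda\beta_y(\delta\ell(y))\,dy$ when $\delta k^\pm=0$, and $\partial_x\beta_x(X)=\beta_x([X,\ell(x)])$ when $X$ is independent of $x$. Therefore

$$\{\mathfrak b,\ell(x,\mu)\}=\beta_x\big([\rho_\mu,\ell_a(x)]\big)+\beta_x\big([\rho_\mu,\ell_b(x)]\big)=\partial_x\mathbb M_x(\mu)+[\,\mathbb M_x(\mu),\ell(x,\mu)\,].\qquad∎$$

### Soliton non-preserving boundaries

For constant $k^\pm$, the bulk equation in this setting is in [2]. The dynamical case is proposed as an extension in the last section of [1].

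Return to the chain and replace $L(-\lambda)^{-1}$ in (4) by the transpose $L(-\lambda)^t$. Keep (1), and replace (2) and (3) by

$$\begin{aligned}
\{k_a^-,k_b^-\}&=Xk_a^-+k_a^-\bar X^{t_a},&\qquad X&=\rho_\mu k_b^-+k_b^-\rho_{-\mu}^{t_b},\\
\{k_a^+,k_b^+\}&=k_a^+X+\bar X^{t_a}k_a^+,&X&=-\rho_{-\mu}^{t_b}k_b^+-k_b^+\rho_\mu.
\end{aligned}$$

The first line is the classical twisted Yangian relation of [2, §3.2], and the second is its counterpart at the other end. Define $\beta_j$ by insertion in the new transfer matrix, and put $\mathbb M_j(\mu)=\beta_j(\rho_\mu)$. Then the first equation of (6) holds, and

$$\begin{aligned}
\{\mathfrak b,k^-(\mu)\}&=\mathbb M_1(\mu)\,k^-(\mu)+k^-(\mu)\,\mathbb M_1(-\mu)^t,\\
\{\mathfrak b,k^+(\mu)\}&=-\mathbb M_{N+1}(-\mu)^t\,k^+(\mu)-k^+(\mu)\,\mathbb M_{N+1}(\mu).
\end{aligned}$$

*Proof.* The bulk argument is unchanged. A site $g=1+\varepsilon X$ at an end of the chain is now absorbed as $k^-\mapsto gk^-\bar g^{\,t}$ or $k^+\mapsto\bar g^{\,t}k^+g$. The $\varepsilon$-terms of these are the right sides of the two new relations. So the brackets with $\mathfrak b$ are again $\beta_1(X)$ and $\beta_{N+1}(X)$. Finally, $\beta_j$ is $\mathcal A$-linear and acts entrywise in space $b$, so it satisfies (7) and sends $\rho_{-\mu}^{t_b}$ to $\mathbb M_j(-\mu)^t$. ∎
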